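\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Endo}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ov}{\overline}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\z}{{\mathfrak z}}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\UU}{{\mathcal U}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{defns}[theorem]{Definitions}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{notn}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

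\begin{document}

\title[Simple modules and Milnor numbers]
{Finite-dimensional simple modules over quantizations and Milnor numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the finite-dimensional simple modules over formal
quantizations of Poisson algebras with finitely many Poisson maximal
ideals. Their number grows at most polynomially with the dimension,
and at a smooth point with semisimple cotangent Lie algebra they
correspond canonically to the simple Poisson modules. At an isolated
zero of a bracket in three variables the count is governed by the
Milnor number $\mu$. Every quantization has at most $\mu$ simple
modules of each dimension, and has arbitrarily small perturbations
with exactly $\mu$ of each dimension. The singularity is Kleinian if
and only if every quantization has exactly $\mu$ simple modules of
each sufficiently large dimension.
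\end{abstract}

\maketitle

\section{Introduction}

One would like to read the finite-dimensional representation theory of
a noncommutative algebra from its semiclassical limit. Jordan
\cite{jordan} showed that the finite-dimensional simple Poisson modules
over an affine Poisson algebra $A$ correspond to the finite-dimensional
simple modules over the Lie algebras $\g(J)=J/J^2$, where $J$ runs
through the Poisson maximal ideals. He called an algebra, or a Poisson
algebra, \textit{$m$-homogeneous} when it has exactly $m$ simple
modules of each positive dimension. The algebras $U(sl_2)$,
$U_q(sl_2)$ and $U'_q(so_3)$ are $1$-, $2$- and $5$-homogeneous, and he
found that the same is true of their semiclassical limits. The two
sides were computed separately, and he asked for which Poisson brackets
there is a bijection between them that preserves dimension.

We answer this question for formal quantizations of smooth Poisson
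threefolds with finitely many Poisson maximal ideals, and we identify
the invariant that controls the simple modules when there is no
bijection. Modules over a formal quantization are taken over an
algebraic closure of $\C((t))$. The invariant is
\[
\mu(A)=\dim_\C A/A\{A,A\}.
\]
For the exact bracket on $\C[x,y,z]$ determined by $f$, this is the
total Milnor number of $f$. Our main result, Theorem~\ref{main} with
Corollary~\ref{global}, says that \textit{every quantization has at
most $\mu(A)$ simple modules of each dimension}. The bound is attained
in all dimensions at once. Locally, every quantization has arbitrarily
small perturbations that are $\mu$-homogeneous, and every exact bracket
with isolated zeros has a $\mu(A)$-homogeneous quantization. Jordan's
bijection exists precisely when each zero of the bracket has Milnor
number one. In particular, if a smooth Poisson threefold is
$m$-homogeneous then so is every quantization of it.

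We also determine when the bound is eventually attained by all
quantizations. Theorem~\ref{ADE} says that \textit{an isolated zero is
of Kleinian type if and only if every local quantization has exactly
$\mu$ simple modules of each sufficiently large dimension}. For
example, the finite-dimensional simple Poisson modules for the bracket
determined by $x^2+y^3+z^5$ are all one-dimensional \cite{jordan},
whereas each of its quantizations has eight simple modules of every
large dimension.

Two of our results hold in any number of variables. If an affine
Poisson algebra, possibly singular, has finitely many Poisson maximal
ideals, then the number of simple modules of dimension at most $d$ over
a quantization is bounded by a polynomial in $d$
(Theorem~\ref{growth}). At a smooth point where $\g(J)$ is semisimple,
there is a canonical bijection between simple modules and simple
Poisson modules (Theorem~\ref{semisimple}). We do not treat brackets
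with non-isolated zeros.

The earlier counts known to us concern particular families, such as
Smith's algebras \cite{smith}, which quantize the brackets determined
by $xy-u(z)$, the deformations of Kleinian singularities of
Crawley-Boevey and Holland \cite{CBH}, and the algebras discussed in
\cite{jordan}. Etingof and Schedler \cite{ES} proved that there are
finitely many finite-dimensional simple modules altogether when there
are finitely many symplectic leaves, a hypothesis that no threefold
satisfies. Independence of the dimension is familiar for the virtual
counts of Donaldson--Thomas theory: see \cite{BBS} for $\C^3$ and
\cite{CMPS,DP} for certain quantizations of it. That pattern suggested
Theorem~\ref{main}, but we count actual simple modules and make no use
of Donaldson--Thomas theory. Our proof splits a zero of the bracket into
$\mu$ nondegenerate zeros, using theorems of Malgrange \cite{malgrange}
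and Kontsevich \cite{kontsevich}. A polynomial identity prevents
modules from escaping during this process, and a computation of Ext
groups shows that every simple module survives it.

Section~2 fixes the terminology and Section~3 contains the results that
are valid in all dimensions. The bound by the Milnor number is proved
in Section~4 and the characterization of Kleinian singularities in
Section~5. In Section~6 we pass from formal quantizations to
deformations with a complex parameter, under a condition at infinity,
and give some examples.

\section{Poisson algebras and quantizations}

\begin{defns}
The base field is $\C$. For a Poisson algebra $A$, let $\z(A)$ be the
ideal generated by all the brackets $\{a,b\}$ and let
$\mu(A)=\dim_\C A/\z(A)$. When $A$ is affine, a maximal ideal is
Poisson exactly when it contains $\z(A)$. Hence $\mu(A)$ is finite if
and only if there are finitely many Poisson maximal ideals. We also
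call these the \textit{zeros} of the bracket.

All that we need about Poisson modules is the following theorem
\cite[Theorem 3.4]{jordan}. For affine $A$, the $d$-dimensional simple
Poisson modules correspond bijectively, up to isomorphism, to the pairs
consisting of a Poisson maximal ideal $J$ and a $d$-dimensional simple
module over $\g(J)=J/J^2$.
\end{defns}

\begin{defns}
Let $A$ be a noetherian Poisson algebra. A \textit{formal quantization}
of $A$ is a $t$-adically complete, $t$-torsion-free $\C[[t]]$-algebra
$T$, with $T/tT=A$, such that
\[
[a,b]':=t^{-1}(ab-ba)
\]
induces the bracket of $A$. Such a $T$ is noetherian, and its finitely
generated modules are complete and separated. In particular, if $Q$ is
a factor of $T$ and $Q/tQ$ has finite dimension $n$, then $Q$ is
generated by $n$ elements as a $\C[[t]]$-module.

Fix an algebraic closure $K$ of $\C((t))$ and put
$T_K=K\otimes_{\C[[t]]}T$. By a \textit{simple module} for $T$ we shall
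mean a simple $T_K$-module of finite dimension over $K$. The number of
isomorphism classes of dimension $d$ is denoted by $r_d(T)$, and $T$ is
\textit{$m$-homogeneous} if $r_d(T)=m$ for all $d\geq1$.
\end{defns}

\begin{defns}\label{local}
A \textit{star product} on $A[[t]]$ is a formal quantization in which
the coefficient of each power of $t$ in the product is a bidifferential
operator. A \textit{local quantization} is a star product on $O[[t]]$,
where $O=\C[[x_1,\ldots,x_n]]$ has a bracket with $0<\mu(O)<\infty$.

Suppose that $A$ is smooth and affine and that $\mu(A)<\infty$. Every
formal quantization $T$ of $A$ is isomorphic to a star product
\cite{yekutieli}. For each zero $J$, the bidifferential operators
extend to the completion $\widehat A_J$ and give a local quantization
$T_J$. Modulo a fixed power of $t$, the total order of differentiation
in a product is bounded independently of the number of factors. It
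follows that $T_J$ is the completion of $T$ at the inverse image of
$J$. Note that $\mu(A)=\sum_J\mu(\widehat A_J)$.
\end{defns}

\begin{rmk}\label{field}
We shall also meet local quantizations over an algebraic closure $k$ of
$\C((s))$. As $k$ is isomorphic to $\C$ as a field, our results apply
to them too.
\end{rmk}

\begin{rmk}\label{kont}
Kontsevich \cite{kontsevich} attaches a star product to each formal
Poisson bivector $\Pi=\pi+t\pi_1+\cdots$ on a polynomial or power
series algebra. It quantizes $\pi$, and every star product on the
algebra is isomorphic to one of these. Its $n$th term is a universal
expression, homogeneous of degree $n$ in $t\Pi$ and its derivatives,
and invariant under affine changes of coordinates. Thus the formula
applies when $\Pi$ depends on a further parameter. Also, if weights are
assigned to the variables and to $t$, and every term of $t\Pi$ has
weight at least $a$, then the $n$th term of the product raises weights
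by at least $na$.
\end{rmk}

\section{Finite-dimensional simple modules}

By the Cayley--Hamilton theorem, matrices of size at most $d$ over a
commutative ring satisfy the identity
\begin{equation}\label{PI}
\sum_{\sigma}\sgn(\sigma)\,
x^{\sigma(0)}y_1x^{\sigma(1)}y_2\cdots y_dx^{\sigma(d)}=0,
\end{equation}
where $\sigma$ runs through the permutations of $\{0,\ldots,d\}$. The
idea of extracting Poisson identities from associative ones appears in
the work of Farkas \cite{farkas}.

\begin{lemma}\label{nil}
Let $R$ be a $\C$-algebra with a central non-zero-divisor $h$ such that
$R/hR$ is commutative, and give $R/hR$ the bracket induced by
$h^{-1}[-,-]$. If $R$ satisfies \eqref{PI} then
$\{a,b\}^{d(d+1)/2}=0$ for all $a,b\in R/hR$.
\end{lemma}

\begin{proof}
Put $N=d(d+1)/2$, let $x\in R$ lift $a$ and let $D=h^{-1}[x,-]$. The
left side of \eqref{PI} is, up to sign, the image of
$\prod_{i<j}(\xi_i-\xi_j)$ under the linear map
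\[
\xi_0^{m_0}\cdots\xi_d^{m_d}\longmapsto
x^{m_0}y_1x^{m_1}\cdots y_dx^{m_d}.
\]
Multiplying a polynomial by $\eta_i:=\xi_{i-1}-\xi_i$ has the same
effect on its image as replacing $y_i$ by $hDy_i$. Write
$\prod_{i<j}(\xi_i-\xi_j)=\sum c_m\eta_1^{m_1}\cdots\eta_d^{m_d}$,
where $m_1+\cdots+m_d=N$ in each term. Cancelling $h^N$, we obtain
\[
\sum_m c_m\,D^{m_1}(y_1)\cdots D^{m_d}(y_d)=0.
\]
This also holds in $R/hR$, where $D=\{a,-\}$. Choose $n$ with
$c_n\neq0$. For each $i$, regard the expression as a differential
operator in $y_i$ and take its commutator with multiplication by $b$,
$n_i$ times. A term with $m\neq n$ has $m_i<n_i$ for some $i$, so it
disappears. Setting every $y_i=1$ leaves
$c_n\,n_1!\cdots n_d!\,(Db)^N=0$.
\end{proof}

\begin{notn}
For a $\C[t]$-algebra $T$, let $T^{(d)}$ be the largest
$t$-torsion-free factor of $T$ that satisfies \eqref{PI}. If $S$ is a
commutative $\C[t^{\pm1}]$-algebra, every $\C[t]$-algebra homomorphism
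$T\to M_d(S)$ factors through $T^{(d)}$.
\end{notn}

\begin{theorem}\label{growth}
Let $A$ be an affine Poisson algebra, or a power series Poisson
algebra, of Krull dimension $n$ with $\mu(A)<\infty$. Let $T$ be a
formal quantization of $A$.

(i) Each $T^{(d)}$ is a finitely generated $\C[[t]]$-module, and there
is a constant $c$, depending only on $A$, such that
\[
\sum_{j\leq d}j^2\,r_j(T)\leq c\,d^{2n}\quad\text{for all }d\geq1.
\]

(ii) If $A$ is smooth and affine then the simple modules for $T$ are
the disjoint union of those for the algebras $T_J$, where $J$ runs
through the Poisson maximal ideals.
\end{theorem}

\begin{proof}
(i) Suppose that $\z=\z(A)$ is generated by $m$ brackets. By
Lemma~\ref{nil}, $T^{(d)}/tT^{(d)}$ is a factor of $A/\z^{md(d+1)/2}$.
The dimension of the latter is at most $cd^{2n}$, for suitable $c$, by
the existence of the Hilbert--Samuel polynomial. Hence $T^{(d)}$ is
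generated over $\C[[t]]$ by at most $cd^{2n}$ elements. Now apply
Wedderburn's theorem to $K\otimes T^{(d)}$.

(ii) Let $Q$ be the image of $T$ in $\Endo_K(M)$, where $M$ is simple.
It is finite over $\C[[t]]$ and commutative modulo $t$. If $e\in Q$ is
idempotent then $eQ(1-e)=t\,eQ(1-e)$, so $eQ(1-e)=0$ by Nakayama's
lemma. Similarly $(1-e)Qe=0$. Thus $e$ is central, and it is $0$ or $1$
by Schur's lemma. As idempotents lift from $Q/tQ$, the algebra $Q$ is
local. Its radical determines a maximal ideal $J$ of $A$, which is
Poisson by Lemma~\ref{nil}, and $T\to Q$ extends uniquely to the
completion $T_J$. Conversely, $T$ is dense in $T_J$, so it maps onto
every factor of $T_J$ that is finite over $\C[[t]]$.
\end{proof}

The proof of the next result is a quantum version of Weinstein's proof
of formal linearization \cite{weinstein}.

\begin{theorem}\label{semisimple}
Let $T$ be a local quantization of $O$, let $J$ be the maximal ideal of
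$O$, and suppose that $\g=\g(J)$ is semisimple. There is a canonical
bijection, preserving dimension, between the isomorphism classes of
simple modules for $T$ and those of finite-dimensional simple
$\g$-modules.

Consequently, if $A$ is smooth and affine, with $\mu(A)<\infty$ and
every $\g(J)$ semisimple, then the simple modules for any formal
quantization of $A$ correspond to the finite-dimensional simple Poisson
$A$-modules.
\end{theorem}

\begin{proof}
Let $\M$ be the maximal ideal of $T$. Since $[T,T]'\subseteq\M$, the
Leibniz rule gives $[\M^i,\M^j]'\subseteq\M^{i+j-1}$. Thus each
$\M/\M^n$ is a finite-dimensional Lie algebra under $[-,-]'$, and the
surjections $\M/\M^2\to\g$ and $\M/\M^{n+1}\to\M/\M^n$, $n\geq2$, have
abelian kernels. By Whitehead's second lemma, the identity map of $\g$
lifts successively through all of them. This gives a Lie homomorphism
$\iota:\g\to(\M,[-,-]')$.

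Let $U$ be the graded $\C[t]$-algebra generated by $\g$ subject to
$ab-ba=t[a,b]$, with $t$ and $\g$ in degree one, and let $\widehat U$
be its completion with respect to the grading. Then $\iota$ extends to
a homomorphism $\widehat U\to T$. This is an isomorphism modulo $t$,
and hence is an isomorphism.

If $\rho:\g\to\Endo(N)$ is a finite-dimensional representation then
$\iota(a)\mapsto t\rho(a)$ defines an action of $T$ on $N[[t]]$, and so
of $T_K$ on $K\otimes N$. Conversely, $T$ acts on any
finite-dimensional $T_K$-module through a factor that is finite over
$\C[[t]]$. That factor is generated by $\iota(\g)$, so submodules and
homomorphisms are the same for $T_K$ as for the action of $K\otimes\g$
through $t^{-1}\iota$. As $\g$ is semisimple, the finite-dimensional
simple $K\otimes\g$-modules are the modules $K\otimes N$ with $N$
simple. This gives the bijection.

Let $\varepsilon:T\to\C[[t]]$ afford the unique one-dimensional module.
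If $b\in\ker\varepsilon$ has image $a\in\g$, then $t^{-1}b$ acts on
$N[[t]]$ by an operator that reduces to $\rho(a)$ modulo $t$. So the
characteristic polynomials of all the $\rho(a)$, which determine $N$,
can be recovered from the $T_K$-module without reference to $\iota$.
The last assertion follows from Theorem~\ref{growth}(ii).
\end{proof}

\begin{example}
Semisimplicity cannot be replaced by the condition $[\g,\g]=\g$. Let
$\g=sl_2\ltimes\C^2$, with $u,v$ a basis of $\C^2$. The Poisson algebra
$S(\g)$ is $1$-homogeneous. The central extension of $\g$ in which
$u$ and $v$ generate a Heisenberg algebra gives a quantization of
$S(\g)$ with $uv-vu=t^2$. Taking traces shows that $r_d=0$ for all $d$.

In the other direction, $S(sl_2\times sl_2)$ has $\mu=1$, while $r_d$
is the number of divisors of $d$. So the bound in the next section does
not extend to all dimensions.
\end{example}

\section{Brackets in three variables}

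\subsection{Normal forms}
From now on $O=\C[[x,y,z]]$, and we also write $x_1,x_2,x_3$ for
$x,y,z$. We identify a bivector with the $1$-form
\[
\omega=\{y,z\}\,dx+\{z,x\}\,dy+\{x,y\}\,dz.
\]
The Jacobi identity becomes $\omega\wedge d\omega=0$, and the exact
bracket determined by $f$ becomes $df$. The following is the formal
part of Malgrange's theorem \cite{malgrange}. We include the usual
proof, by the Godbillon--Vey algorithm, because we need a parameter.

\begin{lemma}\label{malg}
Let $\omega$ be a $1$-form in $x,y,z$ with coefficients in $O[[t]]$
such that $\omega\wedge d\omega=0$. Suppose that its reduction modulo
$t$ has $0<\mu<\infty$. Then $\omega=g\,dF$ for some $F\in O[[t]]$ and
some unit $g\in O[[t]]$.
\end{lemma}

\begin{proof}
The coefficients of $\omega$ form a regular sequence. By exactness of
the Koszul complex, any $2$-form $\eta$ with $\omega\wedge\eta=0$ has
the form $\omega\wedge\theta$.

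We construct $\Omega=\omega+\tau\omega_1+\tau^2\omega_2+\cdots$ such
that $E:=d\Omega-\Omega\wedge\dot\Omega$ vanishes, where the dot is
$\partial/\partial\tau$ and $d$ involves only $x,y,z$. Suppose that
$E\equiv\tau^nE_n$ modulo $\tau^{n+1}$. The form
$\Theta=\Omega\wedge d\Omega=\Omega\wedge E$ vanishes at $\tau=0$ and
satisfies $\dot\Theta=dE+2\dot\Omega\wedge E$. Hence
$\Theta\equiv0$ modulo $\tau^{n+1}$, that is, $\omega\wedge E_n=0$. We
can therefore remove $E_n$ by changing $\omega_{n+1}$.

Write $\Omega=\sum a_i\,dx_i$. The equation $E=0$ says that the
derivations $\partial_i-a_i\partial_\tau$ commute. They therefore
annihilate a series $G\in O[[t,\tau]]$ with $G\equiv\tau$ modulo
$(x,y,z)$. Thus $dG=\dot G\,\Omega$ and $\dot G$ is a unit. Set
$\tau=0$.
\end{proof}

In particular, a bracket on $O$ with $0<\mu<\infty$ has the form
$g\,df$, where $g$ is a unit and $f(0)=0$. Then $\mu$ is the Milnor
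number of $f$. The Lie algebra $\g(J)$ is perfect if and only if the
Hessian of $f$ is nondegenerate. As $sl_2$ is the only perfect Lie
algebra of dimension three,
\begin{equation}\label{morse}
\mu=1\iff\g(J)\text{ is perfect}\iff\g(J)\simeq sl_2.
\end{equation}

\subsection{Families of quantizations}

\begin{lemma}\label{ext}
If $T$ is a local quantization of $O$ and $M$ is a simple module, then
\[
\dim\Ext^2_{T_K}(M,M)\leq\dim\Ext^1_{T_K}(M,M)<\infty.
\]
\end{lemma}

\begin{proof}
Let $d=\dim M$ and $e_i=\dim\Ext^i_{T_K}(M,M)$. By
Theorem~\ref{growth}(i), there is a finite extension of $\C((t))$, with
valuation ring $V$ and uniformizer $\varpi$, such that
$M=K\otimes_VM_0$ for a module $M_0$ over $T_V=V\otimes_{\C[[t]]}T$
that is free of rank $d$ over $V$. Now $T_V/\varpi T_V=O$, and
$\ov M=M_0/\varpi M_0$ is an $O$-module of length $d$. It has a finite
free resolution of length three, in which the alternating sum of the
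ranks is zero. This lifts to a free resolution of $M_0$ with the same
ranks. Applying $\Hom(-,M)$ shows that the $e_i$ are finite and that
\[
e_0-e_1+e_2-e_3=0.
\]

The right module $N_0=\Ext^3_{T_V}(M_0,T_V)$ satisfies
$N_0/\varpi N_0=\Ext^3_O(\ov M,O)$, which has length $d$ by local
duality. So $N=K\otimes_VN_0$ has dimension at most $d$. The space
$\Ext^3_{T_K}(M,M)=N\otimes_{T_K}M$ is dual to $\Hom_{T_K}(M,N^*)$.
Since $M$ is simple of dimension $d$, it follows that $e_3\leq1=e_0$.
\end{proof}

\begin{defns}
Let $\Lambda=\C[[s,t]]$. A \textit{family} is a $\Lambda$-bilinear star
product $\TT$ on $O[[s]][[t]]$ such that $\TT/s\TT$ is a local
quantization of $O$. For $\sigma\in t\C[[t]]$, the algebra
$\TT(\sigma)=\TT/(s-\sigma)\TT$ is a local quantization of the same
bracket on $O$.

The algebra $\TT/t\TT=O[[s]]$ has a $\C[[s]]$-linear bracket. The ring
$O[[s]]/\z(O[[s]])$ is a complete intersection, so it is free of rank
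$\mu=\mu(O)$ over $\C[[s]]$. Its points with values in the algebraic
closure $k$ of $\C((s))$ will be called the \textit{zeros} of the
family. The coordinates of a zero $p$ have positive valuation. We may
therefore expand the coefficients of the star product in Taylor series
at $p$ to obtain a local quantization $\TT_p$ over $k$. If $\mu_p$ is
the Milnor number of its bracket then
\begin{equation}\label{conserve}
\sum_p\mu_p=\mu.
\end{equation}
\end{defns}

\begin{prop}\label{family}
Let $\TT$ be a family and let $d\geq1$. Then
\[
r_d(\TT(\sigma))\leq\sum_pr_d(\TT_p)
\]
for every $\sigma\in t\C[[t]]$, and equality holds for all but finitely
many $\sigma$.
\end{prop}

\begin{proof}
Let $Q=\TT^{(d)}$. By Lemma~\ref{nil}, $Q/(s,t)Q$ is
finite-dimensional. As $\TT$ is noetherian and $(s,t)$-adically
complete, $Q$ is finite over $\Lambda$. Let $r$ be the number of
$d$-dimensional simple modules over $E\otimes_\Lambda Q$, where $E$ is
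an algebraically closed field containing $\Lambda$. This number does
not depend on $E$. It is also the number for all the geometric fibres
of $Q$ outside the zero set of some non-zero element of $\Lambda$. That
element is divisible by only finitely many of the primes $s-\sigma$, so
$r_d(\TT(\sigma))=r$ for all but finitely many $\sigma$.

Next we show that $r=\sum_pr_d(\TT_p)$. Take $E$ to be an algebraic
closure of $k((t))$. Given a $d$-dimensional simple
$E\otimes_\Lambda\TT$-module $M$, let $Q'$ be the $k[[t]]$-span of the
image of $\TT$ in $\Endo_E(M)$. This algebra is finite over $k[[t]]$
and commutative modulo $t$, so it is local, as in the proof of
Theorem~\ref{growth}(ii). The resulting homomorphism $O[[s]]\to k$
kills all brackets, by Lemma~\ref{nil}, and so is a zero $p$. Each
$Q'/t^mQ'$ is a finite-dimensional local factor of
$k\otimes_{\C[[s]]}\TT/t^m\TT$. It is therefore a factor of the
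completion of this algebra at $p$, which is $\TT_p/t^m\TT_p$. In the
limit, $M$ becomes a simple module for $\TT_p$. Conversely, the
$k[[t]]$-span of $\TT$ is dense in $\TT_p$, so it maps onto
$\TT_p^{(d)}$. Restriction is therefore inverse to this construction.

It remains to show that $r_d(\TT(\sigma))\leq r$ for every $\sigma$.
Put $u=s-\sigma$, so that $\Lambda=\C[[t]][[u]]\subseteq K[[u]]$. The
algebra $K[[u]]\otimes_\Lambda\TT$ is flat over $K[[u]]$ and its
special fibre is $\TT(\sigma)_K$. Let $M$ be a $d$-dimensional simple
module for that fibre and consider the flat deformations of $M$ over
artinian local $K[[u]]$-algebras with residue field $K$. The tangent
space is $\Ext^1(M,M)$, the obstructions lie in $\Ext^2(M,M)$, and
$\Endo(M)=K$. By the standard argument \cite{schlessinger,mazur}, there
is a universal deformation ring, of the form
\[
H=K[[u,v_1,\ldots,v_{e_1}]]/(h_1,\ldots,h_{e_2}),
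\qquad e_i=\dim\Ext^i(M,M).
\]
Lemma~\ref{ext} gives $\dim H\geq1$. Normalizing a one-dimensional
integral factor of $H$, we obtain a local homomorphism
$\phi:H\to K[[v]]$ that does not kill the maximal ideal. It gives a
deformation $\TT\to M_d(K[[v]])$ of $M$, which factors through $Q$. By
Burnside's theorem and Nakayama's lemma, the image spans $M_d(K[[v]])$.
So the generic fibre of the deformation is absolutely simple.

Suppose that $\phi(u)=0$. We then have a representation of the
finite-dimensional algebra $K\otimes_\Lambda Q$. The radical of this
algebra acts as zero, because the generic fibre is simple. Modules over
a semisimple $K$-algebra have only trivial deformations, so
universality forces $\phi$ to kill the maximal ideal, a contradiction.

Thus $K((v))$ is a finite extension of $K((u))$. Embed it in a fixed
algebraic closure $E$ of $K((u))$. We have found a $d$-dimensional
simple $E\otimes_\Lambda Q$-module whose character on $Q$ takes values
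in the valuation ring of $E$ and reduces to the character of $M$.
Non-isomorphic simple modules have distinct characters, so
$r_d(\TT(\sigma))\leq r$.
\end{proof}

\subsection{The Milnor number}

\begin{theorem}\label{main}
Let $T$ be a local quantization of $O=\C[[x,y,z]]$ and let
$\mu=\mu(O)$.

(i) $r_d(T)\leq\mu$ for every $d\geq1$.

(ii) There is a family $\TT$ such that $\TT(0)\simeq T$ and
$\TT(\sigma)$ is $\mu$-homogeneous for all but countably many
$\sigma\in t\C[[t]]$. In particular, for each $N$, there is a
$\mu$-homogeneous quantization of the same bracket that agrees with $T$
modulo $t^N$.
\end{theorem}

\begin{proof}
By Remark~\ref{kont} and Lemma~\ref{malg}, we may assume that $T$ is
the Kontsevich product for $g\,dF$, where $F,g\in O[[t]]$ and $g$ is a
unit. Let $f$ be the reduction of $F$ modulo $t$. The ring $O$ is free
of rank $\mu$ over $\C[[\partial_1f,\partial_2f,\partial_3f]]$, and the
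discriminant of this extension is a non-zero power series $\Delta$.
Choose a linear form $\ell=\sum\ell_ix_i$ such that
$\Delta(-s\ell_1,-s\ell_2,-s\ell_3)\neq0$.

The form $g\,d(F+s\ell)$ satisfies the Jacobi identity. Let $\TT$ be
its Kontsevich product. The zeros of this family are the solutions of
$\partial_if=-s\ell_i$, $1\leq i\leq3$. By the choice of $\ell$ there
are $\mu$ of them, and each has $\mu_p=1$. By \eqref{morse},
Theorem~\ref{semisimple} and Remark~\ref{field}, $r_d(\TT_p)=1$ for all
$p$ and $d$. Both assertions now follow from Proposition~\ref{family}.
For the last sentence, take $\sigma=ct^N$ with $c\in\C$ outside a
countable set.
\end{proof}

\begin{cor}\label{global}
Let $A$ be a smooth affine Poisson domain of dimension three with
finitely many Poisson maximal ideals, and let $T$ be any formal
quantization of $A$.

(i) $r_d(T)\leq\mu(A)$ for every $d\geq1$.

(ii) The following are equivalent, and they imply that both $A$ and $T$
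are $\mu(A)$-homogeneous:
\begin{itemize}
\item[(a)] there is a bijection, preserving dimension, between the
isomorphism classes of finite-dimensional simple Poisson $A$-modules
and those of simple modules for $T$;
\item[(b)] $A$ is $m$-homogeneous for some $m$;
\item[(c)] every zero of the bracket has Milnor number one.
\end{itemize}

(iii) If $A=\C[x,y,z]$ with an exact bracket, then $A$ has a
$\mu(A)$-homogeneous formal quantization.
\end{cor}

\begin{proof}
(i) Combine Theorems~\ref{growth}(ii) and \ref{main}(i).

(ii) If (c) holds then every $\g(J)$ is $sl_2$, and
Theorem~\ref{semisimple} gives the other statements. If (c) fails then
some $\g(J)$ is not perfect, by \eqref{morse}. There are then
infinitely many one-dimensional Poisson modules, so (b) fails and, by
(i), so does (a).

(iii) Let the bracket be $df$. Choose a linear form $\ell$ that serves
in the proof of Theorem~\ref{main} at each critical point of $f$. The
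Kontsevich product for $d(f+ct\ell)$ has the required property for all
but countably many $c\in\C$.
\end{proof}

\section{Kleinian singularities}

Recall that $f\in O$ has a \textit{Kleinian singularity} if a change of
coordinates takes it to one of the weighted homogeneous polynomials of
type $A_n$, $D_n$, $E_6$, $E_7$ or $E_8$. The Milnor number is then the
rank of the corresponding root system.

\begin{theorem}\label{ADE}
Give $O$ the bracket $g\,df$, where $g$ is a unit, $f(0)=0$ and
$0<\mu<\infty$.

(i) If $f$ has a Kleinian singularity then, for every local
quantization $T$, $r_d(T)=\mu$ for all but finitely many $d$.

(ii) Otherwise there is a local quantization $T$ with
$r_d(T)\leq\mu-8$ for all $d\geq2$.
\end{theorem}

\subsection{The other singularities}

\begin{proof}[Proof of Theorem~\ref{ADE}(ii)]
We use the following consequence of Arnold's classification
\cite{arnold}. As the singularity is not Kleinian, there are
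coordinates and weights $(w_1,w_2,w_3)$, equal to $(1,1,1)$, $(1,1,2)$
or $(1,2,3)$, for which every monomial in $f$ has weight at least
$w=w_1+w_2+w_3$. Changing coordinates only alters the unit $g$. In the
three cases, let $f_0$ be
\[
x^3+y^3+z^3,\qquad x^4+y^4+z^2,\qquad x^6+y^3+z^2,
\]
and let $\TT$ be the Kontsevich product for $g\,d(f+sf_0)$. Over $k$,
the component $f_1$ of weight $w$ in $f+sf_0$ has an isolated critical
point, because $f_0$ has one. So the origin is a zero of the family,
with Milnor number $8$, $9$ or $10$. We shall show that the local
quantization $S$ at this zero has only one-dimensional simple modules.
The result then follows for $T=\TT(0)$ from Proposition~\ref{family},
\eqref{conserve} and Theorem~\ref{main}(i), applied at the other zeros.

Give $t$ weight zero. For $n\in\Z$, let $S_n$ consist of the series in
$S$ whose monomials have weight at least $n$. Every term of the
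bivector has non-negative weight, so $S_iS_j\subseteq S_{i+j}$ and
$[S_i,S_j]\subseteq tS_{i+j}$. Let $M$ be a simple module and let $Q_n$
be the image of $S_n$ in $\Endo(M)$. This is a finitely generated
$k[[t]]$-module. Lemma~\ref{nil} applies, with $h=t$, to
\[
R=\bigoplus_{n\in\Z}Q_nu^{-n}\subseteq\Endo(M)[u^{\pm1}].
\]
Hence $R/(t,u)R$ is a Poisson factor of $k[x,y,z]$, with the bracket
$g(0)\,df_1$, in which all brackets are nilpotent. It is therefore
finite-dimensional. Thus $Q_n=Q_{n+1}+tQ_n$ for large $n$, and
$Q_n=Q_{n+1}$ by Nakayama's lemma. But the $Q_n$ tend to zero
$t$-adically, so $Q_n=0$ for large $n$. It follows that the ideal $Q_1$
is nilpotent and annihilates $M$. As $S/S_1=k[[t]]$, $M$ is
one-dimensional.
\end{proof}

\subsection{The subregular $W$-algebra}\label{facts}
Fix an irreducible simply laced root system of rank $\mu$, with Cartan
subalgebra $\h$, Weyl group $W$ and Coxeter number $h$. Let
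$p_1,\ldots,p_\mu$ be basic invariants of $W$, with $p_\mu$ of degree
$h$. The others have smaller degree. Let $\UU$ be the Rees algebra,
over $\C[t]$, of the finite $W$-algebra of a subregular nilpotent
element in the corresponding simple Lie algebra. We use the following
known results.

\medskip

(A) The algebra $\UU$ is positively graded and $t$-torsion-free, and
$\C[t,p_1,\ldots,p_\mu]$ is a central subalgebra. There are homogeneous
coordinates in which
\[
\UU/t\UU=\C[x,y,z,p_1,\ldots,p_{\mu-1}]
\]
and the bracket is the exact bracket in $x,y,z$ determined by the image
$F$ of $p_\mu$. On setting $p_1=\cdots=p_{\mu-1}=0$, $F$ becomes a
Kleinian polynomial $f$ of the given type, and the derivatives
$\partial F/\partial p_j$ become polynomials $m_j$ which, together with
$1$, form a basis of $\C[x,y,z]/(\partial_1f,\partial_2f,\partial_3f)$.
See \cite{premet,slodowy,DSV}. If $w_i=\deg x_i$ then $t$ has degree
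\[
e=w_1+w_2+w_3-\deg f>0.
\]

(B) Let $\lambda\in K\otimes\h$ be regular, that is, annihilated by no
root. Call a root $\beta$ \textit{integral} if
$\beta(\lambda)\in t\Z_{>0}$. The $d$-dimensional simple
$K\otimes_{\C[t]}\UU$-modules on which each $p_j$ acts as
$p_j(\lambda)$ correspond bijectively to the roots $\alpha$ such that
$\alpha(\lambda)=dt$ and $\alpha$ is not a sum of two integral roots.

Indeed, Losev \cite{losev} identifies this central factor with the
corner $e_0\Pi^\lambda e_0$ of the deformed preprojective algebra of
the extended Dynkin diagram. Here $\lambda$ is extended to take the
value $t$ on the minimal imaginary root $\delta$. By \cite[\S7]{CBH},
the finite-dimensional simple $\Pi^\lambda$-modules correspond, through
their dimension vectors, to the simple roots of the system of affine
roots annihilated by $\lambda$. The positive roots of that system are
the $d\delta-\alpha$ with $\alpha(\lambda)=dt$ and $d\geq1$, and $d$ is
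the coefficient at the extending vertex.

(C) For the bracket $df$ on $\C[x,y,z]$, the Poisson centre is $\C[f]$,
every Poisson derivation is Hamiltonian, and the second Poisson
cohomology is generated over $\C[f]$ by $dm_1,\ldots,dm_{\mu-1}$. This
is Pichereau's computation \cite{pichereau} in the case
$\deg f<w_1+w_2+w_3$. The $2$-cocycles are the forms
$\eta=\sum\eta_i\,dx_i$ with $df\wedge d\eta=0$, or equivalently with
$\sum\{x_i,\eta_i\}=0$.

(D) The subscheme $p_1=\cdots=p_{\mu-1}=0$ of $\h$ is a reduced union
of $|W|/h$ lines. They are the $W$-translates of the line spanned by an
eigenvector of a Coxeter element with eigenvalue $\exp(2\pi i/h)$, and
no root vanishes on them \cite{springer}. If $\mu\geq2$, the real and
imaginary parts of such an eigenvector span the Coxeter plane. Two
roots that vanish on the same non-zero vector of that plane are
proportional or orthogonal \cite[3.17--3.18]{humphreys}.

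\begin{prop}\label{universal}
Let $T$ be a local quantization of a bracket with a Kleinian
singularity of the given type, and let $\widehat\UU$ be the completion
of $\UU$ with respect to its grading. There are power series
$\gamma_j$ in two variables, without constant terms, such that
\[
T\simeq\widehat\UU/\bigl(p_j-\gamma_j(p_\mu,t):1\leq j<\mu\bigr).
\]
\end{prop}

\begin{proof}
Choose coordinates in which the bracket is $g\,df$, with $f$ as in (A).
As $e\neq0$, a weighted rescaling gives $g(0)=1$. We may assume that
$T$ is a Kontsevich product. Filter $T$ by giving $x_i$ weight $w_i$
and giving $t$ any integer weight greater than $w_1+w_2+w_3$. By
Remark~\ref{kont}, this is a complete decreasing algebra filtration
with $\gr T=\C[x,y,z,t]$. The operation $[-,-]'$ lowers weights by at
most $e$ and induces the bracket $df$ on $\gr T$.

There is a central element $C$ with leading term $f$. For if $C$ is any
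element with that leading term, then the leading part of the derivation
$[C,-]'$ is a $\C[t]$-linear Poisson derivation of $\gr T$. By (C), it
can be removed by changing $C$ in higher weight, and this process
converges. The leading term of any central element lies in $\C[f,t]$,
so the centre of $T$ is $\C[[C,t]]$.

Over $\C[t,p_1,\ldots,p_{\mu-1}]$, the algebra $\UU$ has generators
$x_1,x_2,x_3$ and homogeneous defining relations
\[
\rho_i:=[x_{i+1},x_{i+2}]-t\Phi_i=0,
\]
where subscripts are taken modulo $3$ and $\Phi_i$ is a noncommutative
polynomial lifting $\partial_iF$. We seek elements $X_i\in T$ with
leading terms $x_i$, and elements $P_j$ in the maximal ideal of
$\C[[C,t]]$, for which the errors
\[
E_i=[X_{i+1},X_{i+2}]'-\Phi_i(X,P)
\]
vanish. For any such $X$ and $P$, the weights of $t$ and $P_j$ in $T$
exceed the degrees of $t$ and $p_j$ in $\UU$. Hence there is $n\geq1$
such that each $E_i$ has weight at least $\deg f-w_i+n$. Let $\eta_i$
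be its component of that weight.

We claim that $\eta=\sum\eta_i\,dx_i$ is a cocycle. In the free algebra
over $\C[t,p_1,\ldots,p_{\mu-1}]$, we have
$t\sum[x_i,\Phi_i]=-\sum[x_i,\rho_i]$. Since $\UU$ is $t$-torsion-free,
there is a homogeneous identity
\begin{equation}\label{syz}
\sum_i[x_i,\Phi_i]=\sum_{i,\nu}a_{i\nu}\,\rho_i\,b_{i\nu}.
\end{equation}
Evaluate this at $(X,P)$, where $\rho_i$ becomes $tE_i$, and use the
Jacobi identity in $T$. This gives
\[
-\sum_i[X_i,E_i]'=\sum_{i,\nu}a_{i\nu}(X,P)\,E_i\,b_{i\nu}(X,P).
\]
In weight $\deg f+n-e$ we obtain $-\sum\{x_i,\eta_i\}=\sum u_i\eta_i$,
where $u_i\in\C[x,y,z]$ is the commutative image of
$\sum_\nu a_{i\nu}b_{i\nu}$ at $t=p_1=\cdots=p_{\mu-1}=0$. Now set
these parameters to zero in \eqref{syz} and evaluate in the first order
deformation of $\C[x,y,z]$ given by an arbitrary constant bivector
$\theta$. The result is
\[
\sum_iu_i\theta_{i+1,i+2}
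=\sum_{i,l}\theta_{il}\,\partial_l\partial_if=0.
\]
So every $u_i$ is zero, and the claim follows.

Adding elements $v_i$ of weight $w_i+n$ to the $X_i$ changes $\eta$, up
to sign, by the coboundary of the vector field $\sum v_i\partial_i$.
Adding elements $c_j(C,t)$ of weight $\deg p_j+n$ to the $P_j$ changes
it by $-\sum c_j(f,t)\,dm_j$. By (C), these changes can be chosen to
remove $\eta$ and so to increase $n$. Starting from $X_i=x_i$ and
$P_j=0$, we obtain in the limit a homomorphism $\widehat\UU\to T$.

The image $P_\mu$ of $p_\mu$ is central and has leading term $f$. Hence
$\C[[C,t]]=\C[[P_\mu,t]]$, and we can write $P_j=\gamma_j(P_\mu,t)$. The
induced map from the factor in the statement to $T$ is an isomorphism
modulo $t$, where both algebras become power series algebras in
$x,y,z$. As both are complete and $T$ is $t$-torsion-free, it is an
isomorphism.
\end{proof}

\subsection{Counting roots}

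\begin{proof}[Proof of Theorem~\ref{ADE}(i)]
Present $T$ as in Proposition~\ref{universal}. By Lemma~\ref{nil} and
the graded version of Nakayama's lemma, $\UU^{(d)}$ is finite over
$\C[t,p_1,\ldots,p_\mu]$. So the action of $\UU$ on a
finite-dimensional simple module over $K$ extends continuously to
$\widehat\UU$ precisely when the $p_j$ act by scalars of positive
valuation. Let $\Sigma$ be the set of $\lambda\in K\otimes\h$ whose
coordinates have positive valuation and which satisfy
\[
p_j(\lambda)=\gamma_j(p_\mu(\lambda),t),\qquad 1\leq j<\mu.
\]
The simple modules for $T$ are then the finite-dimensional simple
$K\otimes\UU$-modules whose central characters come from $\Sigma$.

Put $B=\C[[\h,t]]/(p_j-\gamma_j(p_\mu,t):j<\mu)$. Modulo $t$, the
initial forms of the defining equations are $p_1,\ldots,p_{\mu-1}$,
which form a regular sequence. So $\gr(B/tB)$ is the coordinate ring of
the $n=|W|/h$ lines in (D). Let $\lambda_1,\ldots,\lambda_n$ span these
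lines and fix a root $\alpha$. As $\alpha$ vanishes on none of them,
the complete intersection $B$ is free of rank $n$ over
$\C[[\alpha,t]]$. Choose a basis lifting a homogeneous basis of
$\gr(B/tB)$ over $\C[\alpha]$. By (D), the discriminant of $B$ and the
norm of every root are non-zero, as can be seen from their initial
forms modulo $t$. Each is therefore divisible by $\alpha-dt$ for only
finitely many $d$. Thus, for all large $d$, there are exactly $n$
points $\lambda\in\Sigma$ with $\alpha(\lambda)=dt$, and they are
regular.

We next show that, when $d$ is large, $\alpha$ is not a sum of two
integral roots at any of these points. Suppose otherwise. Then there
are roots $\beta,\beta'$ with $\alpha=\beta+\beta'$ such that, for
infinitely many $d$, some $\lambda\in\Sigma$ has
\[
\alpha(\lambda)=dt,\qquad\beta(\lambda)=j_dt,\qquad 0<j_d<d.
\]
Let $\chi(\alpha,t,b)\in\C[[\alpha,t]][b]$ be the characteristic
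polynomial of multiplication by $\beta$ on $B$, and let $\chi_n$ be its
homogeneous component of total degree $n$. Computing in our basis gives
\[
\chi_n(\alpha,0,b)=\prod_{i=1}^n
\Bigl(b-\frac{\beta(\lambda_i)}{\alpha(\lambda_i)}\,\alpha\Bigr).
\]
The coefficient of $t^n$ in the equation $\chi(dt,t,j_dt)=0$ shows that
$\chi_n(1,1/d,j_d/d)=0$. Along a subsequence, $j_d/d$ converges to a
real number $\theta$, and then $\chi_n(1,0,\theta)=0$. So
$\beta(\lambda_i)/\alpha(\lambda_i)$ is real for some $i$. Scale
$\lambda_i$ so that $\alpha(\lambda_i)=1$. Then both $\alpha$ and
$\beta$ vanish on the imaginary part of $\lambda_i$, which is a
non-zero vector in a Coxeter plane. This contradicts (D), because
$\alpha$ and $\beta$ generate a root system of type $A_2$.

By (B), for large $d$, $r_d(T)$ is therefore the number of $W$-orbits
of pairs $(\lambda,\alpha)$ with $\lambda\in\Sigma$ and
$\alpha(\lambda)=dt$. There are $\mu h$ roots, and hence
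$\mu hn=\mu|W|$ pairs. The action of $W$ is free because each $\lambda$
is regular. Thus $r_d(T)=\mu$.
\end{proof}

\begin{example}
Exceptional dimensions do occur. In type $A_2$, take the quadratic
invariant $p_1=\beta^2+\beta\beta'+\beta'^2$, where $\beta,\beta'$ are
the simple roots, and let $T=\widehat\UU/(p_1-7t^2)$. The points of
$\Sigma$ at which $\beta+\beta'$ takes the value $3t$ are given by
$(\beta,\beta')=(t,2t)$ and $(2t,t)$. As $W$ is transitive on the
roots, (B) shows that $r_3(T)=0$. Nevertheless $r_d(T)=2$ for all large
$d$.
\end{example}

\section{Deformations}

The deformations considered in \cite{jordan} are the algebras
$T/(t-q)T$, $q\in\C$, for a $\C[t]$-algebra $T$ with $T/tT=A$. Such an
algebra may have modules that go to infinity as $q$ tends to zero, and
the $t$-adic completion $\widehat T$ does not see them. The following
condition excludes this.

\begin{defn}
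Let $T$ be a finitely generated $\C[t]$-algebra with an exhaustive
algebra filtration $0=T_{-1}\subseteq T_0\subseteq T_1\subseteq\cdots$.
Suppose that each $T_n/T_{n-1}$ is a finitely generated $\C[t]$-module
without $t$-torsion, and that $[T_i,T_j]\subseteq tT_{i+j-e}$ for some
fixed $e\geq0$. Then $A=T/tT$ is a filtered Poisson algebra and $\gr A$
has a bracket of degree $-e$. We say that $T$ is \textit{regular at
infinity} if $\gr A$ is affine and $\mu(\gr A)<\infty$. This implies
that $\mu(A)<\infty$.
\end{defn}

\begin{prop}\label{algebraic}
Let $T$ be regular at infinity and let $d\geq1$. For all but finitely
many $q\in\C$, the algebra $T/(t-q)T$ has exactly $r_d(\widehat T)$
simple modules of dimension $d$.
\end{prop}

\begin{proof}
Let $M$ be a finite-dimensional module over $K\otimes_{\C[t]}T$, and
let $Q_n$ be the $\C[[t]]$-span of the image of $T_n$ in $\Endo_K(M)$.
Apply Lemma~\ref{nil}, with $h=tu^e$, to
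$R=\bigoplus Q_nu^n\subseteq\Endo_K(M)[u]$. It shows that $R/(t,u)R$ is
a Poisson factor of $\gr A$ in which all brackets are nilpotent, so it
is finite-dimensional. By Nakayama's lemma, $Q_n=Q_{n-1}$ for large
$n$. Hence the action of $T$ on $M$ extends to $\widehat T$. As $T$ is
dense in $\widehat T$, the algebras $K\otimes_{\C[t]}T$ and
$\widehat T_K$ have the same finite-dimensional simple modules.

The $d$-dimensional simple modules of the fibres of $T$ are
parametrized by a scheme of finite type over $\C[t]$. Its geometric
generic fibre has $r_d(\widehat T)$ points, and therefore so do all but
finitely many of its closed fibres.
\end{proof}

\begin{example}
Let $P,Q,R$ be polynomials in one variable whose degrees are $(3,3,3)$,
$(4,4,2)$ or $(6,3,2)$. Consider the algebra with generators $x,y,z$
and relations
\[
yz-qzy=P'(x),\qquad zx-qxz=Q'(y),\qquad xy-qyx=R'(z).
\]
These are the Calabi--Yau algebras that Etingof and Ginzburg \cite{EG}
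associate to del Pezzo surfaces. For parameters outside a countable
union of proper subvarieties, they are $8$-, $9$- and $10$-homogeneous
respectively.

To see this, put $q=1+t$ and $(P,Q,R)=t(P_0,Q_0,R_0)$, and filter by
the weights $(1,1,1)$, $(1,1,2)$ or $(1,2,3)$. The resulting
$\C[t]$-algebra is flat at $t=0$, compatibly with the filtration
\cite{EG}. It quantizes the exact bracket determined by
\[
f=xyz+P_0(x)+Q_0(y)+R_0(z).
\]
For general $P_0,Q_0,R_0$, the leading form of $f$ has an isolated
critical point, so the algebra is regular at infinity with $e=0$.
Moreover, the critical points of $f$ are nondegenerate and, by
B\'ezout's theorem, their number is $2\cdot2\cdot2$, $3\cdot3\cdot1$ or
$5\cdot2\cdot1$. Corollary~\ref{global}(ii) and
Proposition~\ref{algebraic} give the asserted number of $d$-dimensional
simple modules at all but finitely many points of each such line in the
parameter space. These lines sweep out a dense set, and the number of
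$d$-dimensional simple modules is a constructible function of the
parameters. The assertion follows on letting $d$ vary.
\end{example}

\end{document}
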